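\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{When Co-semistability Alone Implies\\ $\pi_1$-Semistability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geoghegan, Guilbault and Mihalik proved that a 1-ended, simply connected, locally finite complex $Y$ is semistable at infinity if a finitely generated group $J$ acting on $Y$ is both semistable and co-semistable at infinity in $Y$. We show that the first hypothesis can usually be deleted. Co-semistability suffices when $J$ is finitely presented and has infinite index in a group acting properly on $Y$, and when $J$ is accessible and has infinitely many double cosets in such a group. With no over-group, it suffices when $J$ is a semistable finitely presented group with any number of ends. These results follow from a strengthening of the original main theorem. As an application, a 1-ended group is semistable if a finite presentation complex for it has an infinite-sheeted cover with semistable ends and infinite, finitely presented fundamental group.
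\end{abstract}

\section{Introduction}

Throughout, $Y$ is a 1-ended, simply connected, locally finite CW complex.\footnote{Locally finite complexes are assumed strongly locally finite in the sense of \cite{Ge}. This is automatic in finite dimensions.} Groups act on $Y$ by cell-permuting homeomorphisms with finite cell stabilizers. We call $Y$ \emph{semistable} (at infinity) if any two proper rays in $Y$ are properly homotopic. A finitely presented group is \emph{semistable} if, in its Cayley 2-complex, any two proper rays converging to the same end are properly homotopic.

\medskip
\noindent\textbf{The Problem.} It has long been asked whether every finitely presented group is semistable; see \cite{M3}. Geoghegan, Guilbault and Mihalik \cite{GGM} divided the question in two by means of an infinite finitely generated group $J$ acting on $Y$. The case they had chiefly in mind is that of a subgroup of infinite index in a group acting cocompactly. Roughly, their two conditions are as follows; see \S\ref{main} for the definitions.
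\begin{itemize}
\item[(a)] $J$ is \emph{semistable in $Y$}: far-out rays in a Cayley graph of $J$ with a common initial vertex become properly homotopic far out in $Y$.
\item[(b)] $J$ is \emph{co-semistable in $Y$}: loops that stay far from a $J$-orbit can be pushed to infinity while avoiding a given compact set.
\end{itemize}
Both are necessary for semistability of $Y$, and the main theorem of \cite{GGM} says that together they are sufficient. As noted there, (a) is automatic if $J$ is 2-ended, or is 1-ended and semistable. Otherwise it has had to be checked separately, as in \cite[Example 2]{GGM} and \cite{M2}. The survey \cite[Theorem 2.3.16]{M3} also states the theorem with both hypotheses. We ask whether (a) is needed.

\medskip
\noindent\textbf{The approach taken here.} We replace (a) by a weaker condition, which only compares rays that no small set of edges separates. We then show that the weaker condition usually holds automatically, for $J$ or for a conjugate of $J$.

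A finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups with finite edge groups and with vertex groups having at most one end. This class contains the groups with finitely many ends, the finitely presented groups \cite{Du}, and the finitely generated groups whose finite subgroups have bounded order \cite{Li}.

\begin{theorem}\label{A}
Let $G$ act on $Y$, and let $J\le G$ be infinite and finitely generated. Assume that either
\begin{enumerate}
\item[(i)] $J$ is finitely presented and has infinite index in $G$, or
\item[(ii)] $J$ is accessible and the double coset space $J\backslash G/J$ is infinite.
\end{enumerate}
Then $Y$ is semistable if and only if $J$ is co-semistable in $Y$.
\end{theorem}

\begin{theorem}\label{B}
Let $J$ be an infinite, finitely presented, semistable group, with any number of ends, acting on $Y$. Then $Y$ is semistable if and only if $J$ is co-semistable in $Y$.
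\end{theorem}

\begin{corollary}\label{C}
Let $X$ be a connected locally finite complex that is semistable at each of its ends. Suppose that $\pi_1X$ is infinite and finitely presented, and that the universal cover $Y$ is 1-ended. If $\pi_1X$ is semistable, or if $X$ is an infinite-sheeted covering complex of another complex, then $Y$ is semistable.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{A} does not assume that $J$ is semistable, either in $Y$ or as an abstract group. The action of $G$ need not be cocompact.
\item Deleting (a) with no assumption on $J$ would settle the semistability problem, because (b) is vacuous for a cocompact action. For the same reason Theorem \ref{B} is sharp for 1-ended finitely presented $J$: condition (b) suffices for all actions of $J$ exactly when $J$ is semistable.
\item We do not settle that problem, nor do we prove Theorem \ref{A} for every finitely generated subgroup of infinite index. Two cases are left: inaccessible $J$, and infinitely presented $J$ with finitely many double cosets. Remark \ref{strong} gives a partial result for the first.
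\item Both theorems are deduced from Theorem \ref{MT}, in which $J$ may vary with the compact set to be avoided. That theorem contains the general form \cite[Theorem 3.1]{GGM} of the original result. Its proof does not use that result.
\end{enumerate}
\end{remark}

\noindent\textbf{Examples.} The first two illustrate the results, and the third shows that (b) cannot be deleted.

\begin{example}
Let $M$ be a finite connected complex with infinite semistable fundamental group. Attach $N\times[0,\infty)$ along any subcomplex $N$. By Corollary \ref{C}, the universal cover of the result is semistable as soon as it is 1-ended. This applies to interiors of compact PL manifolds, and to cusps attached along arbitrary finitely generated subgroups. For a punctured torus it is \cite[Example 2]{GGM}, where (a) was read off from the geometry of $\mathbb H^2$.
\end{example}

\begin{example}
Let $M$ be a closed PL manifold with 1-ended fundamental group. Suppose that some infinite-sheeted cover of $M$ is the interior of a compact manifold with infinite fundamental group. Then $\pi_1M$ is semistable, by Corollary \ref{C}.
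\end{example}

\begin{example}
Let $Y_0$ be a 1-ended, simply connected, locally finite complex that is not semistable. To each vertical ray $\{n\}\times[0,\infty)$ of $\mathbb R^2\times[0,\infty)$, with $n\in\mathbb Z^2$, glue a copy of $Y_0$ along an embedded proper ray. The resulting complex $Y$ retracts properly onto $Y_0$, so it is not semistable. The groups $J=\mathbb Z\le G=\mathbb Z^2$ satisfy (a) and the standing assumptions of both theorems.
\end{example}

\noindent\textbf{Outline.} In \S\ref{covers} semistability is restated in terms of covering spaces. The Main Theorem is stated in \S\ref{main} and its proof is sketched in \S\ref{plan}. In \S\ref{pieces} we decompose the 1-skeleton of $Y$, and in \S\ref{cuts} we prove a finiteness statement about cuts. The Main Theorem is proved in \S\ref{proof}, and the results above are deduced in \S\ref{apps}.

\section{Equivalent forms of semistability}\label{covers}

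From now on all rays are proper, and rays in graphs are edge paths. ``Almost all'' means all but finitely many.

Let $C_0$ be a compact subset of a connected locally finite complex $X$, and let $r,s$ be rays in $X-C_0$ with $r(0)=s(0)$. They are \emph{joinable} in $X-C_0$ if, outside every compact set, there is a path $\delta$ from some $r(t)$ to some $s(t')$ such that the loop $r|_{[0,t]}\cdot\delta\cdot(s|_{[0,t']})^{-1}$ is null-homotopic in $X-C_0$. The following is standard; see \cite{M1}, \cite[\S16.1]{Ge} and \cite[Theorem 2.1]{GGM}.

\begin{theorem}\label{equiv}
For an end $\xi$ of $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is \emph{semistable at $\xi$}: any two rays converging to $\xi$ are properly homotopic.
\item For each compact $C_0$ there is a compact $D\supset C_0$ such that any two rays in $X-D$ that converge to $\xi$ and have the same initial point are joinable in $X-C_0$.
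\end{enumerate}
It is enough to check the second condition for edge paths.
\end{theorem}

Fix a compact set $C_0\subset Y$. A \emph{test cover} is a covering map $Z\to Y-C_0$ together with a section $\eps$ defined outside some compact subset of $Y$. A ray $r$ in $Y-C_0$ has a unique lift that agrees with $\eps r$ on a tail. Let $\eps[r]$ be the initial point of this lift.

\begin{lemma}\label{test}
Rays $r,s$ with the same initial point are joinable in $Y-C_0$ if and only if $\eps[r]=\eps[s]$ for every test cover.
\end{lemma}

\begin{proof}
Suppose they are joinable and $\eps$ is defined outside $Q$. Choose $\delta$ to avoid $Q$ and initial segments of $r$ and $s$ containing all their visits to $Q$. The lift of the resulting loop that starts at $\eps[r]$ runs along $\eps\delta$ and ends at $\eps[s]$. The loop is null-homotopic, so $\eps[r]=\eps[s]$.

Conversely, given a compact $Q\supset C_0$, enlarge it so that $N=Y-Q$ is connected. Choose $t$ so that $r$ and $s$ lie in $N$ from time $t$ on, and a path $\delta_0$ in $N$ from $r(t)$ to $s(t)$. Take the cover of the unbounded component of $Y-C_0$ corresponding to the image of $\pi_1(N,r(t))$, and the identity cover of the other components. Let $\eps$ be the based lift of the inclusion of $N$. Since $\eps[r]=\eps[s]$, the loop $\delta_0\cdot(s|_{[0,t]})^{-1}\cdot r|_{[0,t]}$ lifts to a loop at $\eps(r(t))$. It is therefore homotopic in $Y-C_0$ to a loop $\beta$ in $N$, and $\delta=\beta^{-1}\cdot\delta_0$ is the required path.
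\end{proof}

Let $z:H\to Y-C_0$ be a map of a connected space, usually an inclusion. A \emph{sheet} over $H$ is a lift of $z$ to $Z$. Two sheets that agree at one point are equal. A sheet \emph{follows} a ray $r$ if it agrees with $\eps z$ on a tail of $r$.

A loop $\alpha$ at $r(0)$ can be \emph{pushed along $r$} if it is homotopic in $Y-C_0$, with base point moving along $r$, to a loop outside any given compact set. This is the same as saying that $\alpha\cdot r$ and $r$ are joinable.

\begin{lemma}\label{sheet}
\begin{enumerate}
\item Let $V\subset Y-C_0$ be open and connected, and let $r$ be a ray of $Y$ lying in $V$. Every loop in $V$ at $r(0)$ can be pushed along $r$ if and only if every test cover has a sheet over $V$ following $r$.
\item Let $H$ be a connected locally finite graph, $z:H\to Y$ a proper map missing $C_0$, and $r,s$ rays in $H$. Every test cover has a sheet over $H$ following both $r$ and $s$ if and only if the following holds: whenever rays $r',s'$ in $H$ have a common initial vertex and share tails with $r,s$ respectively, $zr'$ and $zs'$ are joinable in $Y-C_0$.
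\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{test}, $\alpha$ can be pushed along $r$ exactly when it lifts to a loop at $\eps[r]$ in every test cover. So (1) is the lifting criterion.

In (2), a sheet $\sigma$ following $r$ and $s$ gives $\eps[zr']=\sigma(r'(0))=\eps[zs']$. Conversely, if $\eps[zr']=\eps[zs']$ for all such pairs, this point depends only on the initial vertex. These points define a sheet following both rays.
\end{proof}

\section{The Main Theorem and its hypotheses}\label{main}

\begin{theorem}[Main Theorem]\label{MT}
Let $C_0\subset Y$ be compact. Suppose that an infinite finitely generated group $J$ acts on $Y$, and is both locally semistable and co-semistable in $Y$ with respect to $C_0$. Then there is a compact set $D$ such that any two edge path rays in $Y-D$ with the same initial vertex are joinable in $Y-C_0$.

In particular, if there is such a group for each $C_0$, then $Y$ is semistable.
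\end{theorem}

We now define the terms. A subset of $Y$ is \emph{$J$-bounded} if it lies in $J\cdot Q$ for some compact $Q$, and \emph{$J$-unbounded} otherwise. As in \cite{GGM}, $J$ is \emph{co-semistable in $Y$ with respect to $C_0$} if there is a finite subcomplex $C\supset C_0$ with the following property. For each $J$-unbounded component $V$ of $Y-J\cdot C$ and each $J$-bounded ray $r$ in $V$, every loop in $V$ at $r(0)$ can be pushed along $r$ in $Y-C_0$. If this holds for every $C_0$, then $J$ is \emph{co-semistable in $Y$}.

A \emph{cut} of a connected graph is a set $A$ of vertices whose \emph{coboundary} $\delta A$, the set of edges with exactly one endpoint in $A$, is finite. It \emph{separates} two rays if it contains a tail of one and its complement contains a tail of the other. Two rays are \emph{$k$-inseparable} if no cut with $|\delta A|\le k$ separates them. In that case their tails lie in one component after any $k$ or fewer edges are deleted.

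Let $\Lambda$ be a locally finite Cayley graph of $J$, and $z:\Lambda\to Y$ an equivariant map taking edges to edge paths. We call $J$ \emph{locally semistable in $Y$ with respect to $C_0$} if, for some such $\Lambda$ and $z$, there is an integer $k$ with the following property.
\begin{quote}
For any two $k$-inseparable rays $r,s$ in $\Lambda$ there is a set $\Phi$ of at most $k$ edges such that the component $H$ of $\Lambda-\Phi$ containing their tails satisfies two conditions. First, $z(H)\subset Y-C_0$. Second, whenever rays $r',s'$ in $H$ have a common initial vertex and share tails with $r,s$ respectively, $zr'$ and $zs'$ are joinable in $Y-C_0$.
\end{quote}

In \cite{GGM}, $J$ is called semistable in $Y$ with respect to $C_0$ if there is a compact $C$ such that \emph{any} two rays in $\Lambda-z^{-1}(C)$ with a common initial vertex have joinable images. This implies local semistability: take $C\supset C_0$, and let $\Phi$ consist of the edges whose images meet $C$. Our condition asks less in two ways. The set $\Phi$ may depend on the rays, and when $J$ is accessible, rays converging to different ends of $J$ need never be compared.

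\section{Plan of the proof}\label{plan}

Let $\Gamma$ be the 1-skeleton of $Y$, a 1-ended graph. By Lemma \ref{test}, we need a finite set $E$ of vertices, \emph{independent of the test cover}, such that every test cover has a section over $\Gamma-E$ that agrees with $\eps$ near infinity.

We cover $\Gamma$ by a $J$-bounded graph $W$ and disjoint $J$-unbounded pieces $U$. Co-semistability gives sheets over each $U$, but different ends of $U$ may require different sheets. Local semistability restricts the cuts of $U$ across which the sheet can change. By \S\ref{cuts}, a single enlargement of $W$ removes the effect of all these cuts, after which one sheet serves for a whole piece. The sets on which $\eps$ agrees with a sheet near an end of $W$ are then cuts compatible with the pieces. Because $Y$ has one end, there are only finitely many such cuts, up to finite sets. This yields $E$.

Cutting complementary regions along finite cuts, with accessibility to end the process, is an idea used for splittings by Mihalik and Shepherd \cite{MS}; compare also \cite{MT}. The count in Lemma \ref{stable} is in the spirit of Linnell \cite{Li}, and related finiteness questions for cuts are studied in \cite{Ma}. The use of a distant coset in \S\ref{apps} recalls the arguments for normal and commensurated subgroups in \cite{M1,CM}.

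\section{$J$-unbounded pieces}\label{pieces}

In this section $J$ is an infinite finitely generated group acting on $Y$. For a set $B$ of vertices of a graph $H$, we obtain $H-B$ by deleting $B$ and all edges meeting $B$.

A \emph{decomposition} consists of a nonempty, connected, $J$-invariant, $J$-bounded subgraph $W\subset\Gamma$ and a $J$-invariant family of pairwise disjoint, connected, $J$-unbounded subgraphs $U$, called \emph{pieces}. We require that $\Gamma=W\cup\bigcup U$ and that each $X_U=U\cap W$ is connected.

Every piece meets $W$, so there are finitely many orbits of pieces. An element of $J$ carrying a vertex of $U$ into $U$ lies in the stabilizer $S_U$ of $U$. Hence $J$-bounded subsets of $U$ are $S_U$-bounded, and $S_U$ acts cocompactly on $X_U$. In particular $S_U$ is finitely generated, so the next lemma is a version of \cite[Theorem 6.1]{GGM}.

\begin{lemma}\label{decomp}
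For each $J$-bounded set $B$ of vertices there is a decomposition whose pieces miss $B$.
\end{lemma}

\begin{proof}
Since $J$ is finitely generated, we may enlarge $B$ to a nonempty $J$-invariant, $J$-bounded set spanning a connected subgraph. The \emph{carrier} of a cell is the smallest subcomplex containing it. For each 2-cell choose an edge loop in its carrier that is homotopic in $\Gamma$ to its attaching map. Let $L$ be the union of the edges meeting $B$ and the 1-skeleta of those carriers of 2-cells that meet $B$. It is $J$-invariant and $J$-bounded.

Let $U$ be a component of $\Gamma-B$, and $P$ a component of $U\cap L$. Count the edges of an edge loop that join $B$ to $P$. If one of the chosen loops meets $B$, it lies in $L$, so each of its maximal subpaths outside $B$ either lies in $P$ or misses $P$. Thus the count is even for all chosen loops. Since $Y$ is simply connected, it is even for every edge loop.

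If vertices $x\in P$ and $y\in U-P$ were both adjacent to $B$, a path from $x$ to $y$ in $U$, closed up through $B$, would have count one. So the vertices of $U$ adjacent to $B$ lie in a single component $X_U$ of $U\cap L$.

Take as pieces the $J$-unbounded components of $\Gamma-B$. Let $W$ be the union of the edges meeting $B$, all the $X_U$, and all the $J$-bounded components of $\Gamma-B$. Every component has a vertex adjacent to $B$, so there are finitely many orbits of components. Therefore $W$ is $J$-bounded.
\end{proof}

\begin{lemma}\label{dense}
Let $U$ be a piece and $F$ a finite set of vertices. Every infinite component $O$ of $U-F$ contains a ray of $X_U$. In particular, $X_U$ is infinite.
\end{lemma}

\begin{proof}
The graph $O\cap X_U$ is a union of some of the finitely many components of $X_U-F$. If it contains no ray, it is finite. An edge of $\Gamma$ leaving $O$ ends in $F$ or belongs to $W$, so the vertices of $O$ then form a cut of $\Gamma$. This cut is infinite and misses almost all of the infinite graph $W$. That is impossible, since $\Gamma$ is 1-ended.
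\end{proof}

\begin{lemma}\label{transfer}
Suppose $J$ is locally semistable with respect to $C_0$, and let $W$ belong to a decomposition. There is an integer $k$ with the following property. For any two $k$-inseparable rays $r,s$ in $W$, there is a set $\Phi$ of at most $k$ edges such that the component $H$ of $W-\Phi$ containing their tails misses $C_0$, and every test cover has a sheet over $H$ following both rays.
\end{lemma}

\begin{proof}
Let $\Lambda$, $z$ and $k_0$ be given by local semistability. For each vertex $x$ of $W$ choose $f(x)\in J$ so that $f(x)^{-1}x$ lies in a fixed finite set. Join $x$ to $zf(x)$ by the $f(x)$-translate $\rho_x$ of one of finitely many edge paths. Extend $f$ to a map $W\to\Lambda$ by sending edges to geodesics. These have bounded length, and for some $M$ each edge of $\Lambda$ lies in the image of at most $M$ edges of $W$.

For an edge $e$ from $x$ to $y$, the loop $e\cdot\rho_y\cdot(zf(e))^{-1}\cdot\rho_x^{-1}$ is a translate of one of finitely many loops. Filling these loops with translates of fixed discs gives a proper homotopy from the inclusion of $W$ to $zf$. It avoids $C_0$ on all edges outside a finite set $\Phi_0$. Put $k=Mk_0+|\Phi_0|$.

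If $r,s$ are $k$-inseparable, then $fr,fs$ are $k_0$-inseparable, because $|\delta f^{-1}(A)|\le M|\delta A|$. Let $\Phi'$ and $H'$ be provided for $fr,fs$. Let $\Phi$ consist of $\Phi_0$ and the edges whose images contain an edge of $\Phi'$. Then $|\Phi|\le k$ and $f(H)\subset H'$. By Lemma \ref{sheet}(2), each test cover has a lift of $zf|_H$ that agrees with $\eps zf$ on tails of $r$ and $s$. Lifting the homotopy turns it into a sheet over $H$. This sheet follows $r$ and $s$, since the homotopy is proper.
\end{proof}

\section{Cuts and their stabilizers}\label{cuts}

A cut is \emph{tight} if it and its complement are nonempty and span connected subgraphs. A family of cuts is \emph{nested} if, for any two members, one of them or its complement is contained in the other or its complement. We use the following results, which do not require local finiteness.

\begin{theorem}[{\cite[Theorem II.2.20]{DD}, \cite[Proposition 4.1]{TW}}]\label{DD}
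Let a group $S$ act on a connected graph $H$.
\begin{enumerate}
\item For each $n$, an edge of $H$ lies in $\delta A$ for only finitely many tight cuts $A$ with $|\delta A|\le n$.
\item There are $S$-invariant nested families $\mathcal E_1\subset\mathcal E_2\subset\cdots$ of tight cuts, closed under complements, such that $|\delta A|\le n$ for $A\in\mathcal E_n$, and every cut with at most $n$ coboundary edges is a finite Boolean combination of members of $\mathcal E_n$.
\end{enumerate}
\end{theorem}

An invariant subfamily of $\mathcal E_n$ that is closed under complements has a \emph{structure tree} $T$ \cite[Chapter II]{DD}. There is an equivariant map $\pi$ from the vertices of $H$ to those of $T$, and $\pi^{-1}$ gives a bijection from the half-trees of $T$ to the subfamily. Passing to a smaller subfamily collapses edges of $T$. We subdivide structure trees once, to avoid inversions.

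By an \emph{$S$-tree} we mean a tree on which $S$ acts without inversions, with finite edge stabilizers and finitely many orbits of edges. A subgroup is \emph{elliptic} if it fixes a vertex. If $S$ is finitely generated, so are the vertex stabilizers of an $S$-tree.

\begin{lemma}\label{stable}
Let $S$ be finitely generated, and let $T,T_1,T_2,\ldots$ be $S$-trees. Suppose that each $T_n$ is obtained from $T_{n+1}$ by collapsing orbits of edges, and that the vertex stabilizers of $T$ are elliptic in every $T_n$. Then for some $N$, the vertex stabilizers of $T_N$ are elliptic in every $T_n$.
\end{lemma}

\begin{proof}
For a finitely generated $P\le S$, choose a $P$-invariant subtree of $T$ with finite quotient, and put
\[
\nu(P)=\sum_e\frac1{|P_e|}-\sum_u\frac1{|P_u|}.
\]
The sums run over orbits of edges and vertices, and $1/\infty=0$. By Forester \cite[Theorem 1.1]{Fo}, two cocompact actions on trees with the same elliptic subgroups are related by finitely many moves of the following kind and their inverses: collapse the orbit of an edge $e$ whose endpoints lie in different orbits and which has $P_e=P_u$ for one endpoint $u$. Such moves do not change the sum. So $\nu(P)$ can be computed from any $P$-tree having the same elliptic subgroups as the action on $T$.

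Let $T^*$ be a $P$-tree in which every $T$-elliptic subgroup of $P$ is elliptic. Equivariantly replace each vertex $u$ by a cocompact $P_u$-invariant subtree of $T$, and attach each edge at vertices fixed by its finite stabilizer. The elliptic subgroups of the new $P$-tree are the $T$-elliptic ones. Hence $\nu(P)=\sum_u\nu(P_u)+\sum_e1/|P_e|$, with sums over $P\backslash T^*$.

Choose a vertex $w$ and a maximal tree in $P\backslash T^*$. Pair each vertex $u\ne w$ with the first edge $e(u)$ on its path to $w$. Then
\begin{equation}\label{root}
\nu(P)-\nu(P_w)=\sum_{u\ne w}\Bigl(\nu(P_u)+\frac1{|P_{e(u)}|}\Bigr)+\sum_{e\text{ unpaired}}\frac1{|P_e|}.
\end{equation}
First let $T^*$ be a subtree of $T$, so that $\nu(P_u)=-1/|P_u|$ and every term on the right is nonnegative. Taking $w$ fixed by a finite subgroup $Q\le P$, we get $\nu(P)+1/|Q|\ge0$, with equality only if $P=Q$. It follows that the terms on the right of \eqref{root} are nonnegative for general $T^*$. They all vanish only if the quotient is a tree and $P_u=P_{e(u)}$ for all $u\ne w$. Thus
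\begin{equation}\label{drop}
\nu(P_w)<\nu(P)\quad\text{unless } P_w=P.
\end{equation}

Next, the values of $\nu$ contain no infinite strictly decreasing sequence. Let $m\ge1$ bound the orders of the edge stabilizers of $T$. In the subtree defining $\nu(P)$, let $l$ be the number of orbits of vertices with $|P_u|>2m$. Each of these other than $w$ contributes at least $1/(2m)$ to \eqref{root}, so $l\le1+2m(\nu(P)+1)$. We can write
\[
\nu(P)=a-\sum_{i=1}^l\frac1{n_i},\qquad a\in\frac1{(2m)!}\mathbb Z,\quad n_i\in\mathbb N\cup\{\infty\},
\]
where $-1\le a\le\nu(P)+l$. A strictly decreasing sequence of values would have a subsequence on which $l$ and $a$ are constant and each $n_i$ is nondecreasing. On that subsequence $\nu$ is nondecreasing, a contradiction.

Now list the numbers $\nu(S_v)$, one for each orbit of vertices $v$ of $T_n$ with infinite stabilizer. The preimage of $v$ in $T_{n+1}$ is an $S_v$-tree. If $S_v$ fixes one of its vertices, all its other vertices have finite stabilizers, and the entry $\nu(S_v)$ passes unchanged to the next list. Otherwise, by \eqref{drop}, the entry is replaced by finitely many smaller ones, possibly none. By K\"onig's lemma and the preceding paragraph, only finitely many replacements occur. Choose $N$ after the last one. Since finite groups are always elliptic, this $N$ works.
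\end{proof}

\begin{proposition}\label{absorb}
Let $S$ act with finite vertex stabilizers on a connected locally finite graph $U$, and cocompactly on a nonempty connected invariant subgraph $X$. Fix $k$. Call a cut of $U$ \emph{admissible} if it separates no two rays of $X$ that are $k$-inseparable in $X$. Then there is a finite set $K$ of vertices such that no admissible cut separates two $S$-bounded rays lying in the same component of $U-S\cdot K$.
\end{proposition}

\begin{proof}
The group $S$ is finitely generated. Let $T$ be the structure tree of the family $\mathcal E_k$ of $X$, with vertex map $\pi$. By Theorem \ref{DD}(1), it is an $S$-tree. Form a connected graph $\hat U$ from $U\sqcup T$ by adding an edge from $x$ to $\pi(x)$ for each vertex $x$ of $X$. The action on $\hat U$ has finite edge stabilizers.

Every admissible cut $A$ extends to a cut of $\hat U$. Indeed, each end of $X$ in $A$ is separated from each end outside $A$ by a cut of $X$ with at most $k$ coboundary edges. By compactness of the space of ends, $A\cap X$ contains the same ends as some Boolean combination of such cuts. So $A\cap X$ differs by a finite set from $\pi^{-1}(B)$ for some cut $B$ of $T$, and $A\cup B$ is a cut of $\hat U$.

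Apply Theorem \ref{DD} to $\hat U$ to get families $\hat{\mathcal E}_n$. Let $\mathcal F_n$ consist of the members of $\hat{\mathcal E}_n$ with an edge of $X$ in their coboundary. It has finitely many orbits, so its structure tree $T_n$ is an $S$-tree. Let $\pi_n$ be the vertex map. Vertex stabilizers of $T$ fix vertices of $\hat U$, so they are elliptic in $T_n$. Take $N$ from Lemma \ref{stable}. Choose a finite $K$ so that $S\cdot K$ contains the endpoints of every edge of $U$ lying in the coboundary of a member of $\mathcal F_N$.

Let $r,s$ be $S$-bounded rays in one component of $U-S\cdot K$. The map $\pi_N$ has a constant value $v$ on this component. The vertices of $r$ and $s$ lie in finitely many $S$-orbits, and hence in finitely many $S_v$-orbits. We show that no $A\in\hat{\mathcal E}_n$ separates $r$ and $s$.

Suppose $A\in\mathcal F_n$, and let $w$ be a vertex of $T_n$ fixed by $S_v$. For a given vertex $x$, a given edge of $T_n$ lies on $[w,\pi_n(gx)]=g[w,\pi_n(x)]$ for only finitely many $g\in S_v$, because edge stabilizers are finite. So $\pi_n$ sends almost all vertices of $r$ and $s$ to the side containing $w$ of the edge corresponding to $A$.

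Suppose $A\notin\mathcal F_n$. Then $X$ lies on one side of $A$. For any $d$, almost all vertices of $U$ within distance $d$ of $X$ lie on that side too. This includes tails of $r$ and $s$.

Every cut of $\hat U$ is a Boolean combination of members of some $\hat{\mathcal E}_n$. So no cut of $\hat U$, and hence no admissible cut, separates $r$ and $s$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Let $J$ and $C_0$ be as in Theorem \ref{MT}. When a test cover is under discussion, $F$ denotes a finite set of vertices such that $\eps$ is defined on $\Gamma-F$.

Call a connected subgraph of $\Gamma$ \emph{settled} if it misses $C_0$ and every test cover has a sheet over it that agrees with $\eps$ at almost all of its vertices. Connected subgraphs of settled graphs are settled. By Lemma \ref{dense}, a sheet over a piece $U$ that follows every ray of $X_U$ agrees with $\eps$ on every infinite component of $U-F$, and so at almost all vertices of $U$.

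\begin{lemma}\label{step1}
There is a decomposition all of whose pieces are settled.
\end{lemma}

\begin{proof}
Let $C$ be given by co-semistability, and take a decomposition $(W,\{U\})$ whose pieces miss $J\cdot C$. Each piece lies in a $J$-unbounded component of $Y-J\cdot C$. By Lemma \ref{sheet}(1), in any test cover each $J$-bounded ray in $U$ is followed by a sheet over $U$. Let $k$ be given by Lemma \ref{transfer}.

For a sheet $\sigma$ over a piece $U$, let $A_\sigma$ be the set of vertices of $U-F$ at which $\sigma=\eps$. It is the vertex set of a union of components of $U-F$, so it is a cut of $U$. We claim that it is admissible for $X_U$ and $k$.

Let $r,s$ be rays that are $k$-inseparable in $X_U$. They are also $k$-inseparable in $W$. Take $\Phi$, $H$ and a sheet $\tau$ over $H$ following both, as in Lemma \ref{transfer}. Since $|\Phi|\le k$, tails of $r$ and $s$ lie in one component $X'$ of $X_U-\Phi$, and $X'\subset H\cap U$. If $\sigma$ follows one of the rays, then $\sigma=\tau$ on $X'$, so $\sigma$ follows the other. This proves the claim.

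Apply Proposition \ref{absorb} to $(S_U,U,X_U)$ for one piece in each $J$-orbit. The resulting sets $K$ do not depend on the test cover. By Lemma \ref{decomp}, there is a second decomposition whose pieces miss $W$ and all $J$-translates of these sets. Each new piece $U'$ lies in an old piece $U$. Since $J$ preserves admissibility, no admissible cut of $U$ separates two $J$-bounded rays of $U'$.

Given a test cover, choose a ray in $X_{U'}$ and a sheet $\sigma$ over $U$ following it. As $A_\sigma$ is admissible, $\sigma$ follows every ray of $X_{U'}$. Hence $U'$ is settled.
\end{proof}

From now on $(W,\{U\})$ is a decomposition with settled pieces. For a given test cover, let $\sigma_U$ be the sheet over $U$ that agrees with $\eps$ at almost all vertices.

For a finite set $D$ of vertices, let $\mathcal X(D)$ be the family of all infinite components of the graphs $X_U-D$. Let $\mathcal A(D)$ be the set of cuts $A$ of $W$ such that each member of $\mathcal X(D)$ has almost all its vertices in $A$ or almost all outside $A$.

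\begin{lemma}\label{finite}
Up to finite symmetric difference, $\mathcal A(D)$ has finitely many members.
\end{lemma}

\begin{proof}
If there are no pieces, then $W=\Gamma$ is 1-ended and the claim is clear. Otherwise let $\mathcal U_0$ be a nonempty finite set of pieces including all those that meet $D$. Finitely many members of $\mathcal X(D)$ come from $\mathcal U_0$. Suppose that $A,A'\in\mathcal A(D)$ almost contain the same ones among these. It suffices to show that their symmetric difference $B$ is finite.

For $U\in\mathcal U_0$, the set $B\cap X_U$ is finite. Every other $X_U$ belongs to $\mathcal X(D)$, so it lies almost inside or almost outside $B$. The $X_U$ are disjoint and connected, so almost all of them contain no edge of $\delta B$ and lie entirely on one side. After changing $B$ by a finite set, we may therefore assume that every $X_U$ lies entirely on one side.

Add to $B$ the vertices of all pieces $U$ with $X_U$ inside $B$. The result is a cut of $\Gamma$ with coboundary $\delta B$. It misses the pieces in $\mathcal U_0$, which are infinite. Since $\Gamma$ is 1-ended, it is finite.
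\end{proof}

\begin{lemma}\label{step2}
There is a finite set $D$ of vertices such that every infinite component of $W-D$ is settled.
\end{lemma}

\begin{proof}
Let $r$ be a ray in $W$. Lemma \ref{transfer}, with $s=r$, gives a finite vertex set $D_r$ with the following property. The component $H$ of $W-D_r$ containing a tail of $r$ misses $C_0$, and every test cover has a sheet $\sigma$ over $H$ following $r$.

The set $A$ of vertices of $H-F$ at which $\sigma=\eps$ is a cut of $W$ containing a tail of $r$. It belongs to $\mathcal A(D_r)$. To see this, let $X'\subset X_U$ be a member of $\mathcal X(D_r)$. Either $X'$ misses $H$ or it lies in $H$. In the second case $\sigma$ and $\sigma_U$ agree everywhere or nowhere on $X'$, and $\sigma_U=\eps$ at almost all vertices of $X'$.

By Lemma \ref{finite}, the members of $\mathcal A(D_r)$ containing a tail of $r$ have finitely many representatives up to finite difference. Let $A_r$ be the intersection of these representatives. It is a cut containing a tail of $r$. It does not depend on the test cover, and it is almost contained in $A$. Add the endpoints of $\delta A_r$ to $D_r$, and let $H_r$ be the component of the new $W-D_r$ containing a tail of $r$. Then $H_r\subset H$ and its vertices lie in $A_r$. So $H_r$ is settled.

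The space of ends of $W$ is compact, so finitely many of the $H_r$ contain tails of all rays in $W$. Let $D$ be the union of the corresponding sets $D_r$. Each infinite component of $W-D$ lies in one of these $H_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $D$ from Lemma \ref{step2}. Let $E$ consist of $D$ and the vertices of all finite components of $W-D$ and of the graphs $X_U-D$. Only finitely many $X_U$ meet $D$, and the others are infinite and connected. So $E$ is finite. The graph $\Gamma-E$ is covered by the pieces and the infinite components of $W-D$, all of which are settled. In particular it misses $C_0$.

Fix a test cover, and over each of these graphs take the sheet that agrees with $\eps$ at almost all vertices. A point of $\Gamma-E$ lying in two of the graphs lies in an infinite component of some $X_U-D$. On that component both sheets agree with $\eps$ at a common vertex, so they coincide. The sheets therefore combine to a section $\sigma$ over $\Gamma-E$.

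This section agrees with $\eps$ at almost all vertices of $W$, and hence on the unique infinite component of $\Gamma-(E\cup F)$. So $\eps[r]=\sigma(r(0))$ for every ray $r$ in $\Gamma-E$. By Lemma \ref{test}, any two such rays with the same initial vertex are joinable in $Y-C_0$. The last assertion follows from Theorem \ref{equiv}.
\end{proof}

\section{Removing the semistability hypothesis}\label{apps}

If $Y$ is semistable, then every $J$ is co-semistable in $Y$, by Theorem \ref{equiv} applied to the rays $\alpha\cdot r$ and $r$. It remains to prove the converse implications.

By \cite[Theorem 1.1]{TW}, a finitely generated group is accessible if and only if, for some $k_0$, any two $k_0$-inseparable rays in its Cayley graph converge to the same end. Fix such a $k_0$ for $J$. When $J$ is finitely presented, let $\Delta$ be a Cayley 2-complex with 1-skeleton $\Lambda$. Since $Y$ is simply connected, $z$ extends to a proper equivariant map $z:\Delta\to Y$.

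\begin{proof}[Proof of Theorem \ref{A}]
Assume that $J$ is co-semistable in $Y$, and fix a compact $C_0$. We establish the conclusion of Theorem \ref{MT} for $C_0$.

(i) The set $z(\Delta)$ is $J$-bounded and the action of $G$ is proper. So the elements $g\in G$ for which $gC_0$ meets $z(\Delta)$ lie in finitely many right cosets of $J$. Choose $g$ outside these cosets.

Two $k_0$-inseparable rays in $\Lambda$ with the same initial vertex converge to the same end, so they can be connected outside any finite set. The resulting loop is null-homotopic in $\Delta$, and its image is null-homotopic in $Y-gC_0$. Thus $J$ is locally semistable with respect to $gC_0$, with $\Phi=\emptyset$. Apply Theorem \ref{MT} to $gC_0$ and translate by $g^{-1}$.

(ii) Let $C$ be given by co-semistability with respect to $C_0$, and take a decomposition $(W,\{U\})$ whose pieces miss $J\cdot C$. Both $W$ and $z(\Lambda)$ are $J$-bounded. So the elements $g$ for which $gz(\Lambda)$ meets $W$ lie in finitely many double cosets of $J$. Choose $g$ outside these. Then $gz(\Lambda)$ lies in a single piece $U$.

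Fix a test cover, and let $r,s$ be $k_0$-inseparable rays in $\Lambda$. They converge to the same end, so tails of $gzr$ and $gzs$ lie in one infinite component $O$ of $U-F$. By Lemma \ref{dense}, $O$ contains a $J$-bounded ray. By Lemma \ref{sheet}(1), some sheet $\sigma$ over $U$ follows that ray, and so $\sigma=\eps$ on $O$. Hence $\sigma gz$ is a lift of $gz$ following $r$ and $s$.

The map $gz$ is an equivariant map of a Cayley graph of $gJg^{-1}$. By Lemma \ref{sheet}(2), this conjugate is locally semistable with respect to $C_0$, with $\Phi=\emptyset$. It is co-semistable with respect to $C_0$ because $J$ is co-semistable with respect to $g^{-1}C_0$. Apply Theorem \ref{MT} to $gJg^{-1}$.
\end{proof}

\begin{remark}\label{strong}
Suppose that co-semistability is strengthened to require that any two $J$-bounded rays in $V$ with the same initial point be joinable. This is still necessary for semistability of $Y$. The piece $U$ in the proof of (ii) is then settled, so one lift of $gz$ follows all rays of $\Lambda$. With this form of the hypothesis, (ii) holds without accessibility.
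\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{MT}, it is enough to show that $J$ is locally semistable with respect to each compact $C_0$. Put $C'=z^{-1}(C_0)\subset\Delta$.

Say that a finite edge set $\Phi$ \emph{serves} an end $\xi$ if the component $H$ of $\Lambda-\Phi$ containing $\xi$ misses $C'$, and any two rays in $H$ that converge to $\xi$ and have the same initial vertex are joinable in $\Delta-C'$. Their images are then joinable in $Y-C_0$. By Theorem \ref{equiv}, each end is served by some finite set. Since $k_0$-inseparable rays converge to the same end, we need only bound the sizes of these sets uniformly.

Call a tight cut $A$ of $\Lambda$ \emph{small} if $|\delta A|\le k_0$. Distinct ends are separated by a small cut, since a separating cut with least coboundary is tight. By Theorem \ref{DD}(1), there are finitely many orbits of small cuts. So for each small cut $A$ we can choose finite connected subcomplexes $L_A\subset L_A'$, of uniformly bounded diameter, such that $L_A$ contains every closed cell containing an edge of $\delta A$, and $\pi_1L_A\to\pi_1L_A'$ is trivial.

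Let $\Delta_A$ be the union of $L_A$ and all cells whose vertices lie in $A$. Then $\Delta=\Delta_A\cup\Delta_{A^c}$, where we use $L_{A^c}=L_A$, and the intersection is $L_A$. By van Kampen's theorem, the image of $\pi_1L_A$ normally generates $\pi_1\Delta_A$. So every loop in $\Delta_A$ is null-homotopic in $\Delta_A\cup L_A'$.

Choose a ball $B\subset\Lambda$ so large that $\Delta_A\cup L_A'$ misses $C'$ whenever the small cut $A$ misses $B$. For such an $A$, the set $\delta A$ serves every end in $A$.

Consider the ends that lie in no such $A$. A small cut separating two of them has both sides meeting $B$, so its coboundary contains an edge of $B$. By Theorem \ref{DD}(1), there are finitely many such cuts, and hence finitely many such ends. Every other end is served by at most $k_0$ edges. This gives the uniform bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Put $J=\pi_1X$, and let $q:Y\to X$ be the covering map. If $X$ is an infinite-sheeted cover of $X_0$, then $J$ has infinite index in $\pi_1X_0$, which acts on $Y$. By Theorems \ref{A}(i) and \ref{B}, it suffices to show that $J$ is co-semistable in $Y$.

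Fix $C_0$. For each end $\xi$ of $X$, let $D_\xi$ be given by Theorem \ref{equiv} for the compact set $q(C_0)$, and let $N_\xi$ be the component of $X-D_\xi$ containing $\xi$. Finitely many $N_\xi$ contain all the ends. Choose a finite subcomplex $C\supset C_0$ such that the corresponding sets $D_\xi$ lie in the interior of $q(C)$. If $V$ is a $J$-unbounded component of $Y-J\cdot C$, then the closure of $q(V)$ lies in one of these sets $N=N_\xi$.

Fix a test cover, with $\eps$ defined outside a compact set $Q$. For $x\in V$, put $\sigma(x)=\eps[\gamma]$, where $\gamma$ is the lift at $x$ of a ray in $N$ converging to $\xi$. Rays joinable in $X-q(C_0)$ lift to rays joinable in $Y-C_0$. So by Lemma \ref{test}, $\sigma$ is a well-defined sheet over $V$.

Let $r$ be a $J$-bounded ray in $V$. It is covered by the $J$-translates of finitely many path-connected, relatively compact open sets $O_i\subset q^{-1}(N)$. For each $i$ choose a ray $\gamma_i$ starting in $O_i$ and lifting a ray in $N$ that converges to $\xi$. Since $q\gamma_i$ is proper, only finitely many $J$-translates of $O_i\cup\gamma_i$ meet $Q$. If $g(O_i\cup\gamma_i)$ misses $Q$, then $\sigma=\eps$ on $V\cap gO_i$. Hence $\sigma$ follows $r$, and Lemma \ref{sheet}(1) completes the proof.
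\end{proof}

\end{document}
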